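\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The Average-Case Heilbronn Problem by the Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the least area of a triangle spanned by three of $n$ independent
uniform points in the unit square. Jiang, Li, and Vit\'anyi proved that $A$
has order $1/n^3$, both in expectation and with probability close to one.
We give a short proof that uses only conditioning, symmetry, and the union
bound. For the upper bound we add the points one at a time and estimate the
probability that exactly one triangle is thin. This gives an exponential tail
for $n^3A$ up to a constant multiple of $n$. The original bounds for
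incompressible grid arrangements follow from the tail estimates.
\end{abstract}

\section{Introduction}

Given $n\ge3$ points in the unit square, write $A$ for the least area of a
triangle with three of them as vertices. Heilbronn's problem is to find the
largest possible value $\Delta_n$ of $A$. Roth \cite{R51} proved
$\Delta_n=o(1/n)$, and his paper contains Erd\H{o}s's lower bound of order
$1/n^2$. Koml\'os, Pintz, and Szemer\'edi \cite{KPS81,KPS82} obtained an upper
bound $n^{-8/7+o(1)}$ and a lower bound of order $(\log n)/n^2$. Cohen,
Pohoata, and Zakharov \cite{CPZ25} reduced the upper bound to $n^{-7/6+o(1)}$,
and a recent preprint \cite{O26} announces a lower bound of order
$n^{-2+\eta}$ for some $\eta>0$.

Our subject is the average case, in which the points are independent and
uniformly distributed. Jiang, Li, and Vit\'anyi \cite{JLV02} showed that $A$,
and its expectation $\mu_n$, then have order $1/n^3$. Their proof uses
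Kolmogorov complexity. Its upper bound controls the spacings among six lines
through pairs of points, and the passage to the expectation invokes the
worst-case bound of \cite{KPS81}. They also report a probabilistic proof by
J.~Tromp, which we have not seen.

The closest earlier work is that of Grimmett and Janson \cite{GJ03}. They
prove more: $n^3A$ has an exponential limit law, $\mu_n\sim1/(2n^3)$, and
analogous statements hold for other densities. The limit law comes from the
Chen--Stein method. Their upper bound on $\mu_n$ comes from a version of Suen's
correlation inequality \cite{J98}, together with an estimate for two small
triangles sharing a side. It gives $\Pr(n^3A>t)\le e^{-ct}$ for $t$ up to
order $n/\log n$.

\medskip\noindent
{\bf Results:} We reprove the theorem of \cite{JLV02}, with explicit constants.
For all large $n$,
\[
\frac{1}{4n^3}<\mu_n<\frac{49}{n^3},
\]
and for $1\le\delta\le n/(2\cdot10^5)$ each of the two inequalities
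\[
\frac{2^{-\delta}}{2n^3}<A<\frac{56\,\delta}{n^3}
\]
holds with probability at least $1-2^{-\delta}$. These are
Corollaries~\ref{cor:lower} and~\ref{cor:upper}. Fixing a large $\delta$ gives
constants $c,C>0$ such that $c/n^3<A<C/n^3$ with probability as close to one
as desired. The range of $\delta$ in the upper bound is linear in $n$, compared
with $\delta<(2-\epsilon)\log n$ in \cite{JLV02}. Theorem~\ref{thm:grid}
recovers the bounds of \cite{JLV02} for individual incompressible
arrangements. We do not recover the limit law of \cite{GJ03}.

\medskip\noindent
{\bf Technique:} The lower bound is the usual first moment argument; the same
estimate follows from \cite[Lemma 4.2 and Theorem 2.3]{GJ03}. For the upper
bound we count only those small triangles whose vertices are horizontally far
apart, and call them thin. We then estimate the probability that there is
{\em exactly one} thin triangle. This probability is bounded below by a union
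bound, and by symmetry it forces the probability of having no thin triangle to
drop with each added point. No correlation inequality, Poisson approximation,
or worst-case result is needed.

The ingredients have precedents. Strips around the lines through pairs of
points are used in both \cite{JLV02} and \cite{GJ03}. Bounding a probability of
non-occurrence factor by factor is the pattern of Boppana and Spencer's proof
of Janson's inequality \cite{BS89}. Comparing ``exactly one'' with ``none'' is
familiar from switching arguments and from Poisson approximation. The
contribution here is to combine these ideas into a direct proof.

\section{Triangles and Vertical Distance}

Throughout, $X_1,\ldots,X_n$ are independent uniform points of $[0,1]^2$,
$N=\binom n3$, and $\log$ is to base $2$. We ignore the null event that two of
the points have the same $x$-coordinate.

For points $P,Q,R$, let $h$ be the height of the line $PQ$ at the abscissa
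$x_R$. The area of the triangle is
\begin{equation}\label{eq:area}
|PQR|=\tfrac12\,|x_P-x_Q|\,|y_R-h| .
\end{equation}
If the other five coordinates are fixed and $y_R$ is uniform on $[0,1]$, then
\begin{equation}\label{eq:atmost}
\Pr(|y_R-h|\le t)\le 2t\qquad(t>0).
\end{equation}
If moreover $x_R$ lies between $x_P$ and $x_Q$, then $h\in[0,1]$, and so
\begin{equation}\label{eq:atleast}
\Pr(|y_R-h|<t)\ge t\qquad(0<t\le\tfrac12).
\end{equation}
This is all the geometry we need.

\section{Lower Bound}

We bound the probability that one triangle is small and sum over all triangles.

\begin{theorem}\label{thm:lower}
For every $a>0$ we have $\Pr(A\le a)\le 12Na$.
\end{theorem}

\begin{proof}
Take three of the points and condition on their $x$-coordinates. Call the outer
two $P,Q$ and the middle one $R$, and put $w=|x_P-x_Q|$. By (\ref{eq:area}) and
(\ref{eq:atmost}), the conditional probability of $|PQR|\le a$ is at most
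$4a/w$. The range $w$ of three uniform numbers has density $6w(1-w)$. So the
unconditional probability is at most $4a\int_0^1 6(1-w)\,dw=12a$, and there are
$N$ triangles.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $\delta>0$ we have $\Pr\bigl(A\le 2^{-\delta}/(2n^3)\bigr)\le2^{-\delta}$.
Moreover, $\mu_n>1/(4n^3)$.
\end{corollary}

\begin{proof}
Since $12N<2n^3$, the first statement is immediate, and
\[
\mu_n=\int_0^\infty\Pr(A>a)\,da\ge\int_0^{1/(12N)}(1-12Na)\,da
=\frac1{24N}>\frac1{4n^3}.\qedhere
\]
\end{proof}

\section{Upper Bound}

The plan is as follows. Three new points form a thin triangle with probability
of order $a$. The probability that they do so, and also form a second thin
triangle with the old points, is $O(n^2a^2)$, wherever the old points lie.
When $n^2a$ is small the first term wins. Each of the $\binom{k-1}2$ triangles
at the $k$th point therefore has a fair chance of being the only thin one, and
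these chances add up because the events are disjoint.

\begin{theorem}\label{thm:upper}
Let $a_0=1/(3072\,n^2)$. For $0<a\le a_0$ we have $\Pr(A\ge a)\le e^{-Na/8}$.
\end{theorem}

\begin{proof}
Call a triangle {\em thin} if its area is less than $a$ and the $x$-coordinates
of its vertices are pairwise at least $1/4$ apart.

\begin{claim}\label{cl:one}
{\rm(i)} Any two fixed points form a thin triangle with a uniform third point
with probability at most $16a$.
{\rm(ii)} Three independent uniform points form a thin triangle with
probability at least $a/4$.
\end{claim}

\begin{proof}
(i) Let $P,Q$ be the fixed points. If $PQR$ is thin, then $|x_P-x_Q|\ge1/4$,
and so $|y_R-h|<8a$ by (\ref{eq:area}). Apply (\ref{eq:atmost}).

(ii) The $x$-coordinates are pairwise at least $1/4$ apart with probability
$1/8$. Indeed, subtracting $1/4$ from the middle one and $1/2$ from the largest
maps such triples onto $[0,\frac12]^3$ and preserves volume. Condition on such
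$x$-coordinates, and let $R$ be the middle point. By (\ref{eq:area}) the
triangle is thin if $|y_R-h|<2a$, and by (\ref{eq:atleast}) this has
probability at least $2a$.
\end{proof}

Let $p_k$ be the probability that $X_1,\ldots,X_k$ span no thin triangle, so
that $1=p_0=p_1=p_2\ge p_3\ge\cdots$. For $3\le k\le n$, let $u_k$ be the
probability that a specified triple of these $k$ points is their {\em only}
thin triangle. By symmetry, $u_k$ does not depend on the triple.

\begin{claim}\label{cl:only}
$u_k\ge p_{k-3}\,a/8$.
\end{claim}

\begin{proof}
Fix any positions of $X_1,\ldots,X_{k-3}$ that span no thin triangle. It
suffices to show that $T=\{X_{k-2},X_{k-1},X_k\}$ is then the only thin
triangle with conditional probability at least $a/8$.

Any other thin triangle must share a vertex with $T$. There are at most
$3\binom{k-1}2\le\frac32n^2$ such triples $S\ne T$. Given one of them, choose
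$X_i\in S\cap T$ and $X_j\in T\setminus S$. Reveal the remaining point of $T$
first, then $X_i$, and then $X_j$. The point $X_i$ completes $S$, and afterwards
$X_j$ completes $T$. Applying Claim~\ref{cl:one}(i) at both steps shows that $S$
and $T$ are both thin with probability at most $(16a)^2$. By
Claim~\ref{cl:one}(ii) and the union bound, $T$ is the only thin triangle with
probability at least
\[
\frac a4-\frac32n^2(16a)^2=\frac a4-384\,n^2a^2\ge\frac a8 .\qedhere
\]
\end{proof}

For each of the $\binom{k-1}2$ triples of $X_1,\ldots,X_k$ that contain $X_k$,
consider the event that it is the only thin triangle among these $k$ points.
These events are disjoint. On each of them, the first $k$ points span a thin
triangle and the first $k-1$ do not. Hence
\[
p_{k-1}-p_k\ \ge\ \binom{k-1}2u_k\ \ge\ \binom{k-1}2\frac a8\,p_{k-1},
\]
by Claim~\ref{cl:only} and $p_{k-3}\ge p_{k-1}$. Thus
$p_k\le p_{k-1}\exp\bigl(-\binom{k-1}2a/8\bigr)$. Since
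$\sum_{k=3}^n\binom{k-1}2=N$, we get $p_n\le e^{-Na/8}$. Finally, if $A\ge a$
then no triangle is thin.
\end{proof}

\begin{corollary}\label{cor:upper}
For $1\le\delta\le n/(2\cdot10^5)$ we have
$\Pr(A\ge56\,\delta/n^3)\le2^{-\delta}$. Moreover, $\mu_n<49/n^3$ for all large
$n$.
\end{corollary}

\begin{proof}
In the stated range, $a=56\,\delta/n^3$ is at most $a_0$, and $N\ge n^3/7$. So
Theorem~\ref{thm:upper} bounds the probability by $e^{-\delta}<2^{-\delta}$.
Next, since $A\le1$,
\[
\mu_n\le\int_0^{a_0}e^{-Na/8}\,da+\Pr(A\ge a_0)
\le\frac8N+e^{-Na_0/8}=\frac{48+o(1)}{n^3},
\]
because $Na_0$ grows linearly with $n$.
\end{proof}

This completes the proof of the average-case theorem.

\section{Incompressible Arrangements}

In \cite{JLV02} the two bounds are first proved for individual arrangements of
high Kolmogorov complexity. That form follows from the corollaries above by the
standard link between complexity and statistical tests \cite{LV}.

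An {\em arrangement} is a set of $n$ points of the equally spaced $K\times K$
grid in the unit square. There are $M=\binom{K^2}n$ arrangements. For an
arrangement $X$, let $A(X)$ be its least triangle area, and let $C(X\mid n,K)$
be the length of a shortest binary program that outputs $X$, given $n$ and $K$,
on a fixed universal machine.

\begin{theorem}\label{thm:grid}
There is a constant $\gamma\ge1$, depending only on the machine, with the
following property. Fix $n\ge3$ and $\delta\ge0$, and let $K$ be large enough.
Then every arrangement $X$ with $C(X\mid n,K)\ge\log M-\delta$ satisfies
\[
A(X)>\frac{2^{-\delta-\gamma}}{2n^3},
\]
and, provided that $\delta+\gamma\le n/(2\cdot10^5)$, also
\[
A(X)<\frac{56(\delta+\gamma)}{n^3}.
\]
\end{theorem}

\begin{proof}
List the arrangements by increasing least area, breaking ties
lexicographically. The list is computable from $n$ and $K$. So if $X$ is in
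position $r$, counted from either end, then $C(X\mid n,K)\le\log r+\gamma-1$
for a suitable constant $\gamma\ge1$. The hypothesis gives
$r\ge2\cdot2^{-\delta-\gamma}M$. Consequently, if $X$ violates one of the two
asserted inequalities, then a fraction at least $2\cdot2^{-\delta-\gamma}$ of
all arrangements violate that inequality.

A uniformly chosen arrangement consists of $n$ independent uniform grid points
conditioned to be distinct. As $K\to\infty$, these converge in distribution to
$X_1,\ldots,X_n$. The least area is a continuous function of the points, so
violating either inequality is a closed condition. By
Corollaries~\ref{cor:lower} and~\ref{cor:upper}, the fraction of violating
arrangements therefore has upper limit at most $2^{-\delta-\gamma}$. This is a
contradiction for large $K$.
\end{proof}

\begin{remark}
The upper bounds of \cite{JLV02} have the form $O((\delta+1)/n^3)$ for
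$\delta<(2-\epsilon)\log n$. Once $n$ exceeds a fixed constant,
Corollary~\ref{cor:upper} and Theorem~\ref{thm:grid} give bounds of this form
throughout that range. For the finitely many smaller $n$, such bounds follow
from $A\le1$.
\end{remark}

\end{document}
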